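# A short proof of the C¹ Ω-stability theorem for flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every C¹ Ω-stable vector field on a closed manifold satisfies Axiom A. We assume no closing, ergodic closing, connecting or shadowing lemma. The closing and connecting statements we need follow from one surgery proposition, whose linear algebra reduces to minimizing a determinant. Hyperbolicity then follows from three properties that are invariant under orbit equivalence.

## 1. Introduction

Let $M$ be a closed Riemannian manifold of dimension $n+1$. We assume $n\ge1$, since dimension one is trivial. Vector fields are $C^1$ and carry the $C^1$ topology. The flow of $Y$ is $Y_t$, its nonwandering set is $\Omega(Y)$, and $\Lambda(Y)$ is the closure of the union of its nonsingular periodic orbits.

A field $X$ is *Ω-stable* if for every $Y$ near $X$ there is a homeomorphism $\Omega(Y)\to\Omega(X)$ taking oriented orbits to oriented orbits. The homeomorphism need not be close to the identity.

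**Theorem** (Hayashi [H1, H2]). *Every Ω-stable field $X$ satisfies Axiom A: $\Omega(X)$ is the disjoint union of $\Lambda(X)$ and finitely many hyperbolic singularities, and $\Lambda(X)$ is hyperbolic.*

### Previous proofs

For diffeomorphisms the theorem is due to Mañé [M2] and Palis [Pa]. Hayashi's proof for flows uses three perturbation theorems: Pugh's closing lemma [Pu, PR], Mañé's ergodic closing lemma [M1], and his own connecting lemma. It combines them with the estimates of Liao [L] and Mañé [M1], an induction on the index, Mañé's expansion criterion [M2, Theorem II.1], and Palis's homogeneity argument. Toyoshiba found an independent proof with similar ingredients (see [H2]).

Wen [W] and Gan [G1] gave proofs for structurally stable flows, the latter through Liao's obstruction sets. The work of Gan and Wen on star flows [GW2] gives another route. All these proofs use the connecting lemma. The perturbation theorems themselves were simplified by Mai [Mai], Wen–Xia [WX], Arnaud [A] and Bonatti–Crovisier [BC]. See [C] for a modern account.

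### What is new

The contribution is the proof. To my knowledge the following three simplifications are new.

1. **The linear algebra of Pugh and Mai is replaced by Lemma 1.** That algebra is the technical core of the closing and connecting lemmas. Lemma 1 is proved by one application of Lagrange multipliers. The scaling it uses is known in another context [GS].
2. **One surgery replaces the three perturbation theorems.** We make Hayashi's two rounds of shortcuts, as in [A, BC], but keep the loops that are cut off. Adding integrals over these loops gives an averaged ergodic closing lemma, which is all we need.
3. **Three topological properties of a generic nearby field imply hyperbolicity of $X$ directly.** Transferring properties through the equivalence is Palis's idea. Our choice of properties removes the induction on the index, Mañé's criterion, and Liao's sifting, selecting and shadowing lemmas. We also do not need to prove density of Axiom A first.

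The lemmas of §3 are known. We include short proofs so that none of the difficulty is left in a citation.

### Standard tools

At a regular point $x$ of $Y$, let $\mathcal N_x=Y(x)^\perp$. Let $\Sigma_x$ be a small ball around $0$ in $\mathcal N_x$, identified with a cross-section by $\exp_x$. The *linear Poincaré flow* $L_t:\mathcal N_x\to\mathcal N_{Y_tx}$ is $DY_t$ followed by orthogonal projection. It satisfies $\|L_t\|\le e^{C|t|}$, uniformly on bounded sets of fields.

Over a hyperbolic periodic orbit $\gamma$ we write $\mathcal N=E\oplus F$ for the stable and unstable splitting. The *index* of $\gamma$ is $\dim E$, and $\mu_\gamma$ is its invariant probability measure. For a ball $D$, we write $\kappa D$ for the concentric ball with $\kappa$ times the radius.

Besides Baire's theorem and basic ergodic theory, we use the following facts.

**(F1) Kupka–Smale.** A dense set of fields has only countably many closed orbits and no *homoclinic loop*, that is, no regular orbit tending to the same singularity in both directions.

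**(F2) The star property** [F, L]. All singularities and periodic orbits of all fields near an Ω-stable field are hyperbolic. (A nonhyperbolic one can be perturbed into a continuum of closed orbits, which contradicts (F1).)

**(F3) Franks' lemma** [F]. Let $x$ have period $T$. For $0\le i<\lfloor T\rfloor$, let $R_i$ be an automorphism of $\mathcal N_{Y_ix}$ with $\|R_i-I\|\le\eta\le\frac12$. Then some field $C\eta$-close to $Y$ has the same periodic orbit, with $L_1$ at $Y_ix$ replaced by $L_1R_i$. The constant $C$ is uniform on bounded sets of fields. We say that $R_i$ is *inserted at time $i$*. The same can be done along an arc of a nonperiodic orbit, with support arbitrarily near the arc.

(In tubular coordinates, add the linear field $\rho'(s)L_s(\log R_i)L_s^{-1}$ at time $i+s$, where $\rho$ is a smooth step function. Then cut it off very near the orbit.)

**(F4) Local hyperbolic theory** [KH, Ch. 6]. We use the Hartman–Grobman theorem, the Hadamard–Perron theorem for sequences of maps, and the inclination lemma.

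For hyperbolic periodic orbits, write $\alpha\to\beta$ if $W^u(\alpha)$ meets $W^s(\beta)$ transversally at some point. This relation is transitive and persists under perturbation. The *classes* are the equivalence classes of the relation "$\alpha\to\beta$ and $\beta\to\alpha$". The class of $\alpha$ lies in $\overline{W^u(\alpha)}\cap\overline{W^s(\alpha)}$. Heteroclinic orbits within a class are nonwandering, and so are homoclinic loops of hyperbolic singularities.

**(F5) Splittings.** Suppose an invariant set has no singularity in its closure. A dominated splitting of constant dimension for $L_t$ over this set extends continuously to the closure [BDV, App. B]. If its two bundles are uniformly contracted and expanded, the closure is a hyperbolic set [D].

## 2. Surgery on orbits

In this section $Y$ is an arbitrary vector field.

**Lemma 1.** *Let $|\cdot|_0,\dots,|\cdot|_{N-1}$ be Euclidean norms on $\mathbb R^n$, and put $\theta=\sqrt{n/N}$. After each norm is multiplied by a constant, there are a Euclidean norm $\|\cdot\|$ and operators $A_t$, positive and self-adjoint for $\|\cdot\|$, such that*

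$$\sum_tA_t=I,\qquad |A_tv|_t\le\theta\|v\|,\qquad \|v\|\le\theta|v|_t .$$

*Proof.* Write $|v|_t^2=v^{\mathsf T}S_t^{-1}v$ with $S_t$ positive definite. Minimize the determinant of $S=\sum c_tS_t$ over $c_t>0$ with $\prod c_t=1$. The minimum exists because $\det S\ge c_t^n\det S_t$ for each $t$.

At the minimum, the numbers $\partial\log\det S/\partial\log c_t=\operatorname{tr}(S^{-1}c_tS_t)$ are all equal. Their sum is $n$, so each equals $\theta^2$.

Choose coordinates in which $S=I$. Let $\|\cdot\|$ be the standard norm and put $A_t=c_tS_t$. Rescale the given norms so that $|v|_t^2=v^{\mathsf T}A_t^{-1}v$. Since $\operatorname{tr}A_t=\theta^2$, we have $0<A_t\le\theta^2I$. This gives both inequalities. ∎

The next lemma is the elementary local push, with a constant that stays uniform near singularities.

**Lemma 2.** *For each $\varepsilon>0$ there is $\kappa_0>1$ such that every regular point $x$ has a flow box, with base $\Sigma_x$ and crossing time at most $\frac12$, with the following property.*

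*Let $D$ be a ball with $\kappa_0D\subset\Sigma_x$, and let $p,q\in D$. There is a perturbation of $C^1$ size less than $\varepsilon$, supported in the part of the box above $\kappa_0D$, whose orbit through $p$ stays in that part and exits where the $Y$-orbit of $q$ exits.*

*Proof.* Use the chart $v\mapsto\exp_x(|Y(x)|v)$. In this chart $Y(0)$ is a unit vector, and $DY$ is bounded on a ball of fixed radius, uniformly in $x$. Returning to $M$ increases $C^1$ norms by at most a uniform factor.

So there are a uniform $\tau\le\frac14$ and coordinates $(s,y)\in\mathbb R\times\mathcal N_x$ in which $Y=f\cdot(1,g)$ for $|s|,|y|\le2\tau$. Here $\frac12\le f\le2$ and $|g|\le1$, and $f,g$ are uniformly $C^1$-bounded. The orbit of $p\in\Sigma_x$ is a graph $y_p(s)$, $0\le s\le\tau$, and the maps $p\mapsto y_p(s)$ are uniformly bi-Lipschitz.

Fix a smooth step function $\rho$, equal to $0$ near $0$ and to $1$ near $\tau$. Put

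$$c=y_p+\rho\,(y_q-y_p),\qquad w=c'-g(s,c).$$

Then

$$w=\rho'(y_q-y_p)+(1-\rho)\,[g(s,y_p)-g(s,c)]+\rho\,[g(s,y_q)-g(s,c)].$$

Thus $w$ is $C^1$ and vanishes near $0$ and $\tau$. If $r$ is the radius of $D$, then $|w|\le Cr$. Also $w'\to0$ uniformly as $r\to0$, by uniform continuity of $Dg$.

Let $\chi$ be a fixed bump function on the unit ball with $\chi(0)=1$. Add to $Y$ the field

$$f\cdot\Big(0,\ \chi\Big(\frac{y-c(s)}{Hr}\Big)\,w(s)\Big).$$

The graph of $c$ becomes an orbit. The added field has $C^1$ norm at most $C/H+o(1)$ as $r\to0$. Its support lies above $\kappa_0D$, where $\kappa_0$ depends only on $H$ and the uniform constants. Choose $H$ large, and then $\Sigma_x$ small. ∎

Let $S$ be a finite set of regular nonperiodic points on distinct orbits, and let $N$ be a positive integer. The *tube* at $z\in S$ consists of the orbit arcs near $Y_{[0,N]}z$ that run from an open disc $B_z\subset\Sigma_z$ around $z$ to $\Sigma_{Y_Nz}$. For small discs the tubes are embedded and disjoint. A field is *allowed* if it is $\varepsilon$-close to $Y$ and equals $Y$ outside the tubes.

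Let $D_z\subset B_z$ be smaller neighborhoods of the points $z$. A *broken orbit* is a closed or bi-infinite curve that follows the flow, except for jumps between two points of the same $D_z$. We require it to cross tubes a finite, nonzero number of times. Its pieces outside the tubes are its *outer arcs*.

**Proposition 3.** *Given $\varepsilon>0$ there is $N$ such that, for every $S$, there are arbitrarily small discs $B_z$ and neighborhoods $D_z$ with the following properties.*

*(a) The first and last outer arcs of any bi-infinite broken orbit lie on a single orbit of an allowed field.*

*(b) The outer arcs of any closed broken orbit can be partitioned into groups so that each group, joined by equally many tube crossings, forms a periodic orbit of an allowed field. The field may depend on the group.*

*Proof.* **Constants.** An open Euclidean ball $B\subset\mathbb R^n$ has a Whitney cover by open balls $D_k$ such that $3D_k\subset B$ and each $3D_k$ meets at most $K=K(n)$ of the balls $3D_l$, itself included. To get one, take a maximal disjoint family of balls $B(p,d(p,\partial B)/100)$ and dilate them by $10$.

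Put $\kappa=4\kappa_0$ and choose $N\ge2n(3\kappa)^K$. Then

$$2\theta^2(3\kappa)^K\le1.\tag{1}$$

For $z\in S$, apply Lemma 1 to the norms $|v|_t=|L_tv|$ on $\mathcal N_z$, $0\le t<N$. Balls for $|\cdot|_t$ will be called *$t$-balls*; this notion is unaffected by the rescaling. Let $B_z$ be a small $\|\cdot\|$-ball centered at $z$. Take a Whitney cover of it, and let $D_z$ be a member containing $z$.

Label each orbit arc of the tube by its point in $B_z$. *Level $t$* is the part of the tube between $\Sigma_{Y_tz}$ and $\Sigma_{Y_{t+1}z}$. The holonomy $B_z\to\Sigma_{Y_tz}$ has derivative $L_t$ at $z$. For small $B_z$ it is therefore 2-bi-Lipschitz with respect to the norm $|L_t\cdot|$. Lemma 2 now gives:

> (∗) Let $G$ be a $t$-ball with $\kappa G\subset B_z$, and let $p,q\in G$. A perturbation of size less than $\varepsilon$ leads label $p$ to label $q$ within level $t$. Its support and the new arc involve only labels in $\kappa G$.

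**Exchanges.** We consider *itineraries*: curves made of pieces of $Y$-orbits joined by finitely many *moves* $p\to q$ from one label to another. Each move will be assigned a ball containing both of its labels.

If two moves $p\to q$ and $p'\to q'$ of one itinerary are assigned the same ball, replace them by $p\to q'$ and $p'\to q$, still assigned to that ball. A closed itinerary then splits into two closed itineraries, and we keep both. A bi-infinite itinerary splits into one with the same ends, which we keep, and a closed one, which we discard. After finitely many exchanges, no itinerary uses a ball twice.

**First round.** At each crossing of a tube, the broken orbit arrives at a point $p\in B_z$ and continues from a point $q\in B_z$, with $q=p$ if there is no jump. Regard this as a move, and assign to it a Whitney ball containing $p$ and $q$. Perform the exchanges. From now on, treat each resulting itinerary separately.

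**Spreading the moves.** Consider the move $p\to q$ assigned to $D_k$, and let $r_k$ be the radius of $D_k$. Replace it by $N$ moves $c_k(t)\to c_k(t+1)$, one at each level $t$, where

$$c_k(t)=p+\sum_{s<t}A_s(q-p).$$

Since $0\le\sum_{s<t}A_s\le I$, the point $c_k(t)$ is within $\|q-p\|/2$ of the midpoint of $p$ and $q$. Hence it lies in $2D_k$.

By Lemma 1, both labels of the move at level $t$ lie in the $t$-ball $G_k$ with center $c_k(t)$ and radius $2\theta r_k$. Lemma 1 and (1) also give

$$(3\kappa)^KG_k\subset3D_k.\tag{2}$$

**Second round.** Fix a tube and a level $t$, and start with its finitely many balls $G_k$. Whenever two current balls have intersecting $\kappa$-dilates, delete the smaller and dilate the larger by $3\kappa$. The new ball contains both old ones.

Each current ball has the form $(3\kappa)^jG_k$ and has absorbed at least $j+1$ original balls, counting $G_k$. If $j$ reached $K$, then by (2) the ball $3D_k$ would meet $K+1$ of the balls $3D_l$. So $j<K$ throughout. The process therefore ends with $t$-balls whose $\kappa$-dilates are disjoint and contained in $B_z$.

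Do this in every tube and at every level. Assign each move to the final ball, at its own level, that absorbed its $G_k$. Perform the exchanges again.

**Realization.** Each resulting itinerary has at most one move in each ball. Realize these moves by (∗). The supports are disjoint, so together they give an allowed field that has the itinerary as an orbit. In case (a) the two ends have been preserved. In case (b) no outer arc has been lost or duplicated. ∎

As the discs $B_z$ shrink, allowed fields converge uniformly to $Y$, because their difference from $Y$ is $\varepsilon$-Lipschitz and vanishes outside thin tubes. Hence all crossings by allowed fields converge, with their time parametrization, to the arcs $Y_{[0,N]}z$.

**Corollary 4.** *In each case below, there are fields $Z$ arbitrarily close to $Y$ with the stated property.*

*(i) If an open set $V$ contains a regular point of $\Omega(Y)$, then $Z$ has a periodic orbit meeting $V$.*

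*(ii) If $\psi$ is continuous and $\int\psi\,d\mu>0$ for an ergodic measure $\mu$ not carried by a singularity, then $Z$ has a periodic orbit on which $\psi$ has positive integral.*

*(iii) If $\alpha,\beta$ are hyperbolic periodic orbits and $\overline{W^u(\alpha)}\cap\overline{W^s(\beta)}$ contains a regular nonperiodic point, then $Z=Y$ near $\alpha\cup\beta$ and $W^u_Z(\alpha)$ meets $W^s_Z(\beta)$.*

*(iv) If $\Lambda(Y)$ contains a hyperbolic singularity $\sigma$, then $Z$ has a homoclinic loop.*

*Proof.* (i) Call the point $z$. If it is periodic, take $Z=Y$. Otherwise take $S=\{z\}$ and $B_z\subset V$. Some orbit segment runs from $D_z$ to $D_z$. Close it with a jump and apply (b).

(ii) If $\mu$ is carried by a periodic orbit, take $Z=Y$. Otherwise choose a recurrent, regular, nonperiodic point $z$ and $c>0$ such that $\int_0^t\psi(Y_sz)\,ds>ct$ for all large $t$. Take the tube at $z$ so thin that crossings last at least one unit of time, and the integrals of $\psi$ over any two crossings by allowed fields differ by less than $c$.

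Choose a large $t$ with $Y_tz\in D_z$, close the segment with a jump, and apply (b). Taken together, the resulting periodic orbits have the same outer arcs as the segment. They also have the same number of crossings, which is at most $t$. So their integrals have sum greater than $ct-ct=0$, and one of them is positive.

(iii) Take a tube at the given point $z$, disjoint from a neighborhood of $\alpha\cup\beta$. Both invariant manifolds meet $D_z$. Join a backward half-orbit in $W^u(\alpha)$ to a forward half-orbit in $W^s(\beta)$ by a jump in $D_z$, and apply (a).

(iv) By Hartman–Grobman, a sequence of periodic orbits approaching $\sigma$ has a subsequence that approaches both a point $z\in W^u(\sigma)\setminus\{\sigma\}$ and a point $z'\in W^s(\sigma)\setminus\{\sigma\}$. If $z$ and $z'$ lie on one orbit, take $Z=Y$.

Otherwise take $S=\{z,z'\}$, with tubes away from $\sigma$. Follow the orbit of $z$ up to $z$, and jump to one of the periodic orbits that meets both $D_z$ and $D_{z'}$. Follow it to $D_{z'}$, jump to $z'$, and continue forever. Apply (a). ∎

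## 3. Periodic orbits near an Ω-stable field

From now on $X$ is Ω-stable. By (F2) and (F3), we can fix a bounded open neighborhood $\mathcal V$ of $X$ and $0<\varepsilon<\frac1{10}$ such that every $Y\in\mathcal V$ has the following properties:

- it is equivalent to $X$ on the nonwandering set;
- its singularities and periodic orbits are hyperbolic;
- its periodic orbits remain hyperbolic after any insertions with $\|R_i-I\|\le4\varepsilon$.

We call such insertions *admissible*.

**Lemma 5** (cf. [H1]). *For $Y\in\mathcal V$, the set $\Lambda(Y)$ contains no singularity.*

*Proof.* Otherwise Corollary 4(iv) gives a field in $\mathcal V$ with a homoclinic loop. The loop is nonwandering, so every field in $\mathcal V$ has one. This contradicts (F1). ∎

For an integer $m$ and a periodic point $x$, put

$$a(x)=\log\|L_m|E_x\|,\qquad b(x)=\log\|(L_m|F_x)^{-1}\|.$$

If one bundle is zero, take the corresponding function to be a sufficiently negative constant.

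**Lemma 6** (Liao [L], Mañé [M1]). *For every sufficiently large $m$ there is $T(m)$ such that every periodic orbit $\gamma$ of period $T\ge T(m)$, of any $Y\in\mathcal V$, satisfies*

$$a+b\le-2\ \text{ on }\gamma,\qquad\int a\,d\mu_\gamma\le-1,\qquad\int b\,d\mu_\gamma\le-1.\tag{3}$$

*Proof.* **The integrals.** Fix $x\in\gamma$ and integers $0=t_0<\dots<t_{k-1}\le T-1$, and put $t_k=T$. Let $\Phi_i$ be the restriction to $E$ of the linear Poincaré flow from time $t_i$ to time $t_{i+1}$. We claim that

$$\prod_{i<k}\|\Phi_i\|\le n\,\varepsilon^{-k}(1+\varepsilon)^{-\lfloor T\rfloor}.\tag{4}$$

Choose unit vectors in $E$ with $\Phi_iv_i=\|\Phi_i\|w_{i+1}$, indices taken modulo $k$. Insert $(1+\varepsilon)I$ at each time $0,\dots,\lfloor T\rfloor-1$. At time $t_i$, multiply this insertion by $I+s_i\langle\cdot,w_i\rangle v_i$, where $|s_i|\le\varepsilon$.

These insertions are admissible and preserve $E$, and so do their linear interpolations with the identity. Hence the eigenvalues of the return map on $E$ stay inside the unit circle, and its trace has modulus at most $n$. This trace is affine in each $s_i$, and the coefficient of $s_0\cdots s_{k-1}$ is $(1+\varepsilon)^{\lfloor T\rfloor}\prod\|\Phi_i\|$. A signed average over $s_i=\pm\varepsilon$ gives (4).

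Now take $k=\lfloor T/m\rfloor$ and $t_i=im$ for $i<k$. The last interval has length in $[m,2m)$. Taking logarithms and averaging over $x\in\gamma$ gives

$$\int a\,d\mu_\gamma\le\frac{\log n+Cm}{k}+\log\frac1\varepsilon-m\log(1+\varepsilon).$$

This is at most $-1$ if $m$, and then $T$, is large. Reversing time gives the bound for $b$.

With $k=1$, inequality (4) and its time reversal also show that $\|L_T|E\|$ and $\|L_{-T}|F\|$ tend to $0$ uniformly as $T\to\infty$.

**Domination.** Fix $m\ge0$, and let $\Psi$ be $L_m$ at $x$ after admissible insertions at times $0,\dots,m-1$. We claim that for large $T$ the following is impossible:

$$\Psi\zeta=\xi+r,\qquad0\ne\zeta\in F_x,\quad\xi\in E_{Y_mx},\quad|r|\le\varepsilon|\xi|.\tag{5}$$

Suppose (5) holds. Let $Q=L_{T-m}:\mathcal N_{Y_mx}\to\mathcal N_x$, and put

$$v=\zeta+Q\xi,\qquad w=\xi+Q^{-1}\zeta.$$

Then $Qw=v\ne0$. As $T\to\infty$ we have, uniformly, $\Psi v=\xi+r+o(|\xi|)$ and $w=\xi+o(|\xi|)$. So an admissible insertion at time $m$ takes $\Psi v$ to $w$. The return map then fixes $v$, a contradiction.

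The case $m=0$ shows that, on long orbits, the projection $\pi$ onto $E$ along $F$ has norm at most $1/\varepsilon$.

Suppose now that $a(x)+b(x)>-2$. Then there are unit vectors $\xi_0\in E_x$ and $\zeta\in F_x$ with $|L_m\zeta|\le e^2|L_m\xi_0|$. Insert $I+\varepsilon\langle\cdot,\zeta\rangle\xi_0$ at time $0$, and $I+\varepsilon^2\pi$ at times $1,\dots,m-1$. This gives

$$\Psi\zeta=\varepsilon(1+\varepsilon^2)^{m-1}L_m\xi_0+L_m\zeta.$$

This has the forbidden form (5) once $\varepsilon^2(1+\varepsilon^2)^{m-1}\ge e^2$. ∎

Two periodic orbits $\alpha,\beta$ *form a cycle* if there are points $x\in W^u(\alpha)\cap W^s(\beta)$ and $y\in W^u(\beta)\cap W^s(\alpha)$.

**Lemma 7** (cf. [GW2]). *Periodic orbits of $Y\in\mathcal V$ that form a cycle have the same index.*

*Proof.* Suppose that $\operatorname{ind}\alpha<\operatorname{ind}\beta=i$. Let $\lambda(p)$ be the logarithm of the $i$-th smallest singular value of $L_m$ at $p$. It depends continuously on the field and on the regular point $p$. By the min-max principle, $\lambda\le a$ on periodic orbits of index at least $i$, and $\lambda\ge-b$ on the others.

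Fix a large $m$. By Lemma 6, $|\int\lambda\,d\mu_\gamma|\ge1$ for all long periodic orbits of fields in $\mathcal V$. By hyperbolicity, $\int\lambda\,d\mu_\alpha>0>\int\lambda\,d\mu_\beta$. Choose a convex combination $\mu$ of $\mu_\alpha$ and $\mu_\beta$ with $\int\lambda\,d\mu=0$.

Apply Hartman–Grobman to the return map of $\beta$. For every large $k$, it gives an orbit segment from $\Sigma_x$ to $\Sigma_y$ that follows the orbit of $x$, makes $k$ turns near $\beta$, and then follows the orbit of $y$. As $k\to\infty$, its ends tend to $x$ and $y$, and it spends bounded time outside any given neighborhood of $\beta$. Likewise there are segments from $\Sigma_y$ to $\Sigma_x$ that make $l$ turns near $\alpha$.

A thin flow box at $x$ or $y$ meets the cycle in only one arc. So for large $k$ and $l$, Lemma 2 applied in these two boxes joins the segments into a periodic orbit, by a perturbation that tends to $0$. Let $k,l\to\infty$ with a suitable ratio. The periods tend to infinity and the measures tend to $\mu$, while the orbits stay away from singularities. Hence $|\int\lambda\,d\mu|\ge1$, a contradiction. ∎

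Now fix $Y\in\mathcal V$. By Lemma 5, hyperbolicity and compactness, it has only finitely many periodic orbits of period below any given bound. Replacing $m$ by a multiple preserves (3), by submultiplicativity. A large multiple also handles the finitely many short orbits. So we may choose $m$, depending on $Y$, such that **(3) holds for all periodic orbits of $Y$.**

Let $\Lambda_j(Y)$ be the closure of the union of the periodic orbits of index $j$. By (F5), the splitting $E\oplus F$ and the functions $a,b$ extend continuously to each $\Lambda_j(Y)$. On this set, for $t\ge0$,

$$
\begin{aligned}
\log\|L_t|E_x\|&\le C+\frac1m\int_0^ta(Y_sx)\,ds,\\
\log\|(L_t|F_x)^{-1}\|&\le C+\frac1m\int_0^tb(Y_sx)\,ds.
\end{aligned}\tag{6}
$$

To see this, cut $[0,t]$ at $r,r+m,r+2m,\dots$, use submultiplicativity, and average over $r\in[0,m)$.

The next lemma rests on invariant manifolds of uniform size, an idea of Pliss and Liao. We obtain them by rescaling, as in [G2].

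**Lemma 8.** *Each $Y\in\mathcal V$ has only finitely many classes of periodic orbits.*

*Proof.* Let $\gamma$ be a periodic orbit. By (3), some convex combination $g$ of $a+1$ and $-b-1$ has mean zero on $\gamma$, and $a+1\le g\le-b-1$. Choose $x_\gamma\in\gamma$ where a primitive of $g$ is maximal. Then

$$u(t):=\frac1m\int_0^tg(Y_sx_\gamma)\,ds\le0\qquad\text{for all }t\in\mathbb R.$$

Fix $\ell$ with $e^{C-\ell/m}\le\frac12$, where $C$ is the constant in (6). For $k\in\mathbb Z$, let $P_k$ be the holonomy between the sections at $Y_{k\ell}x_\gamma$ and $Y_{(k+1)\ell}x_\gamma$. Put

$$\widetilde P_k(v)=e^{-u((k+1)\ell)}P_k\big(e^{u(k\ell)}v\big).$$

The set $\Lambda(Y)$ is compact and nonsingular, $u\le0$, and $u'$ is bounded. So the maps $\widetilde P_k$ are defined on a ball of fixed radius and have equicontinuous derivatives, uniformly in $k$ and $\gamma$. By (6), $D\widetilde P_k(0)$ contracts $E$ and expands $F$ by a factor of at least $2$. The angle between $E$ and $F$ is bounded below.

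The Hadamard–Perron theorem [KH, Theorem 6.2.8] gives stable and unstable discs for this sequence at $k=0$. They are graphs of any prescribed small slope over balls in $E$ and $F$, with radius independent of $\gamma$. Since $u\le0=u(0)$, these same discs lie in $W^s(\gamma)$ and $W^u(\gamma)$.

The splitting is continuous on $\Lambda_j(Y)$. Therefore two orbits of the same index whose points $x_\gamma$ are close enough lie in the same class. Compactness finishes the proof. ∎

## 4. Three topological properties

**Proposition 9.** *Some $Y\in\mathcal V$ has the following properties.*

**(P1)** *$\Omega(Y)=\operatorname{Sing}(Y)\cup\Lambda(Y)$.*

**(P2)** *There is $\delta>0$ such that any two distinct periodic orbits that pass within $\delta$ of each other form a cycle contained in $\Omega(Y)$.*

**(P3)** *If a continuous function $\varphi:\Lambda(Y)\to\mathbb R$ has nonpositive integral on every periodic orbit, then $\int_0^t\varphi(Y_sx)\,ds\le o(t)$ as $t\to\infty$, uniformly in $x\in\Lambda(Y)$.*

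*Proof.* Let $V,V'$ range over a countable base of $M$ that is closed under finite unions. Let $\psi$ range over a countable dense subset of $C(M)$. Each of the following conditions defines an open subset of $\mathcal V$:

- some periodic orbit meets $V$;
- $\psi$ has positive integral on some periodic orbit;
- there are periodic orbits $\alpha\subset V$ and $\beta\subset V'$ with $\alpha\to\beta$.

By Baire's theorem, some $Y\in\mathcal V$ lies on the boundary of none of these sets. If fields arbitrarily close to $Y$ satisfy one of the conditions, then so does $Y$.

**(P1)** now follows from Corollary 4(i).

**(P3).** Suppose the conclusion fails. Taking a limit of empirical measures, and then an ergodic component, gives an ergodic $\mu$ on $\Lambda(Y)$ with $\int\varphi\,d\mu>0$. Choose $\psi$ in the countable set with $\psi\le\varphi$ on $\Lambda(Y)$ and $\int\psi\,d\mu>0$. By Corollary 4(ii) and the choice of $Y$, the function $\psi$ has positive integral on a periodic orbit of $Y$. Then so does $\varphi$, contrary to the hypothesis.

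**(P2).** The argument is of the kind used in [GW1]. By Lemma 8 and (F4), it suffices to show that distinct classes have disjoint closures. Suppose two such closures share a point $z$, which is regular by Lemma 5. We first find orbits $\alpha,\beta$ in different classes such that Corollary 4(iii) applies to both $(\alpha,\beta)$ and $(\beta,\alpha)$.

If $z$ is not periodic, take one orbit from each class and use (F4).

If $z$ is periodic, let $\beta$ be its orbit. One of the two classes does not contain $\beta$; take $\alpha$ in that class. The class of $\alpha$ accumulates on $\beta$. By Hartman–Grobman, it also accumulates at a point of $W^s(\beta)\setminus\beta$ and at a point of $W^u(\beta)\setminus\beta$. By (F4), these are the required nonperiodic points.

Rename the orbits so that $\operatorname{ind}\alpha\le\operatorname{ind}\beta$. Corollary 4(iii) gives fields arbitrarily near $Y$ for which $W^u(\alpha)$ meets $W^s(\beta)$. Because of the index inequality, a small insertion along the connecting orbit makes the intersection transverse. Choose $V\supset\alpha$ and $V'\supset\beta$ containing no other periodic orbit of $Y$. The choice of $Y$ then gives $\alpha\to\beta$ for $Y$ itself.

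This connection persists under perturbation. So Corollary 4(iii), applied to $(\beta,\alpha)$, gives a field in $\mathcal V$ for which $\alpha$ and $\beta$ form a cycle. By Lemma 7 their indices are equal. The previous paragraph therefore also gives $\beta\to\alpha$ for $Y$. Thus $\alpha$ and $\beta$ lie in the same class, a contradiction. ∎

**Lemma 10.** *The field $X$ also satisfies (P1)–(P3).*

*Proof.* Let $h:\Omega(Y)\to\Omega(X)$ be an equivalence, with $Y$ as in Proposition 9. It preserves singularities, periodic orbits and cycles in the nonwandering set, and $h^{-1}$ is uniformly continuous. So (P1) and (P2) pass to $X$.

For (P3), write $h(Y_ty)=X_{\tau(y,t)}(hy)$ for $y\in\Lambda(Y)$, with $\tau(y,0)=0$ and $\tau$ continuous in $t$. There are no singularities, so flow boxes show that $\tau$ is a jointly continuous additive cocycle, increasing in $t$. By compactness, $\tau(y,t)/t$ lies between two positive constants for $t\ge1$.

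Let $\varphi$ satisfy the hypothesis of (P3) for $X$. Put

$$J(y,t)=\int_0^{\tau(y,t)}\varphi(X_shy)\,ds,\qquad\psi(y)=J(y,1).$$

The cocycle identity for $J$ gives

$$\int_0^t\psi(Y_sy)\,ds-J(y,t)=\int_0^1\big[J(Y_ty,s)-J(y,s)\big]\,ds.$$

The right side is bounded, and it vanishes when $Y_ty=y$. Hence $\psi$ has nonpositive integral on every periodic orbit of $Y$. Property (P3) for $Y$ then gives $J(y,t)\le o(t)$ uniformly. Since $\tau(y,t)$ is comparable to $t$, this is (P3) for $X$. ∎

## 5. Proof of the Theorem

By (P1) and Lemma 5, $\Omega(X)$ is the disjoint union of $\Lambda(X)$ and the singularities. The singularities are hyperbolic, hence finite in number.

By (P2) and Lemma 7, periodic orbits of different indices are at least $\delta$ apart. So the compact sets $\Lambda_j(X)$ are pairwise disjoint. The splitting $E\oplus F$ and the functions $a,b$ are therefore well defined and continuous on all of $\Lambda(X)$.

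By (3), the functions $a+1$ and $b+1$ have nonpositive integral on every periodic orbit. Apply (P3) to both and substitute in (6). Uniformly on $\Lambda(X)$,

$$\log\|L_t|E_x\|\le-\frac tm+o(t),\qquad\log\|(L_t|F_x)^{-1}\|\le-\frac tm+o(t).$$

Thus $E$ is uniformly contracted and $F$ is uniformly expanded. By (F5), $\Lambda(X)$ is hyperbolic. ∎
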